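\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\pd}{\Diamond}
\newcommand{\Lb}{\mathsf{L}_{\Diamond}}
\newcommand{\Lu}{\mathsf{L}_{\Diamond}^{\forall}}
\newcommand{\frm}[1]{\mathcal{#1}}
\newcommand{\cls}[1]{\mathbf{#1}}
\newcommand{\np}{\overline{p}}

\title{Edge changes and lower bounds on the complexity of modal axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balbiani, Fern\'andez-Duque, Herzig and Iliev used games on frames to show that
the transfer, $\mathsf{S4}$, L\"ob and symmetry axioms are minimal, under nine
measures at once, among the formulas defining the same frames. They also gave
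lower bounds for formulas defining non-colourability. We prove all of these
results without games. The method is to repair a countermodel by deleting or
adding edges at one point, and to locate the box or diamond that detects the
repair.
\end{abstract}

\maketitle

\section{Introduction}

A class of Kripke frames that has one modal definition has infinitely many, and
the textbook axiom need not be the most economical of them. Proving that it is
means ruling out every competitor. A competitor may use other variables and need
not be equivalent to the axiom on models, since it only has to be valid on the
same frames.

Vakarelov~\cite{Vak} studied the number of variables needed to define a frame
property. Balbiani, Fern\'andez-Duque, Herzig and Iliev~\cite{AiML,BFHI} went on
to consider length, modal depth and the number of occurrences of each
connective. For this they adapted the formula-size games
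of~\cite{AI,FHIK,HV} to frames. Iliev~\cite{Ili} later used the related
semantically labelled syntax trees to separate Sahlqvist from non-Sahlqvist
definitions. Call a formula \emph{absolutely minimal} if no formula defining the
same frames does better under any of the above measures. The lower bounds
of~\cite{BFHI}, all of which we prove here, are the following.
\begin{enumerate}
\item For $n\geq 2$, a formula with universal modalities that defines
non-$n$-colourability has length at least $n$, has at least
$\lceil\log_2 n\rceil$ variables, and contains $\exists$.
\item For $m\neq n$, the transfer axiom $\pd^m p\to\pd^n p$ is absolutely minimal.
\item The $\mathsf{S4}$ axiom $(p\vee\pd\pd p)\to\pd p$ is absolutely minimal.
\item The L\"ob axiom $\Box(\Box p\to p)\to\Box p$ is absolutely minimal.
\item The symmetry axiom $p\to\Box\pd p$ is absolutely minimal.
\end{enumerate}

The proofs in~\cite{BFHI} follow a game played against a whole family of models.
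They use a weight function for (1), and four separate constructions for (2),
according to the relative position of $m$, $n$ and $0$. We compare just two
models at a time. A formula defining a class is false somewhere on any frame
outside the class, and it must become true when the frame is repaired. If the
repair deletes edges, a box is responsible, and if it adds edges, a diamond is.
Different repairs call for different occurrences, and this gives every bound on
the number of boxes and diamonds. In particular, (1) comes down to adding a loop
at each vertex of a complete graph, and (2) needs one construction for boxes and
one for diamonds.

Following a disagreement between two structures down a syntax tree is the idea
of Karchmer and Wigderson~\cite{KW} in Boolean complexity. Most of our small
frames come from~\cite{BFHI} or are pared-down versions of frames used there.
Boxes are also told apart by their nesting level in that paper, and our two
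arguments that a conjunction is needed are direct versions of game arguments
given there. No result of~\cite{BFHI} is assumed.

Section~\ref{secPrelim} fixes notation and Section~\ref{secEdges} develops the
method. Sections~\ref{secCol}--\ref{secSym} prove (1)--(5) in that order, and
Section~\ref{secConc} closes with some remarks.

\section{Technical preliminaries}\label{secPrelim}

As in~\cite{BFHI}, formulas are in negation normal form. The \emph{atomic}
formulas are $\top$, $\bot$ and the literals $p$, $\np$. The language $\Lb$
closes these under $\vee,\wedge,\pd,\Box$, and $\Lu$ also allows the universal
modalities $\exists,\forall$. Negation and implication are abbreviations. A model
$(W,R,V)$ is a frame $(W,R)$ with a valuation $V$. We call the pairs in $R$
\emph{edges}, and $xR^dy$ means that a path of exactly $d$ edges leads from $x$
to $y$. A formula \emph{defines} the class of frames on which it is valid.

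We use that $\Lb$ is invariant under bisimulations, and so under generated
submodels, and that the axioms in (2)--(5) define their usual classes;
see~\cite{BRV}.

The nine measures on $\Lb$ are the length (the number of nodes of the syntax
tree), the modal depth, the number of distinct variables, and the numbers of
occurrences of $\top,\bot,\vee,\wedge,\Box,\pd$. A formula $\alpha\in\Lb$ is
\emph{absolutely minimal} if $\mu(\alpha)\leq\mu(\varphi)$ for each of these
measures $\mu$ and each $\varphi\in\Lb$ defining the same class as $\alpha$. Our
axioms contain neither $\top$ nor $\bot$, and the length of an $\Lb$-formula is
\[
1+2(\#{\vee}+\#{\wedge})+\#\Box+\#\pd .
\]
So it suffices to establish the following lower bounds.
\[
\begin{array}{ll|cccccc}
 & & \vee & \wedge & \Box & \pd & \text{depth} & \text{variables}\\ \hline
\text{transfer} & \Box^m\np\vee\pd^n p & 1&0&m&n&\max(m,n)&1\\
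\mathsf{S4} & (\np\wedge\Box\Box\np)\vee\pd p & 1&1&2&1&2&1\\
\text{L\"ob} & \Box\np\vee\pd(p\wedge\Box\np) & 1&1&2&1&2&1\\
\text{symmetry} & \np\vee\Box\pd p & 1&0&1&1&2&1
\end{array}
\]

An occurrence of a modality has \emph{level} $d$ if it lies in the scope of
exactly $d$ others. Such an occurrence forces modal depth at least $d+1$.

A frame \emph{violates the class $\cls F$ only at $r$} if it is not in $\cls F$,
but the subframe generated by each point other than $r$ is. An $\Lb$-formula
defining $\cls F$ is then false somewhere on this frame under some valuation, and
the point where it is false can only be $r$.

\section{Deleting and adding edges}\label{secEdges}

Let $\frm M=(W,R,V)$ and $\frm M'=(W,R',V)$ differ only in their relations.

\begin{definition}
A formula \emph{flips} at $w$ if it is false at $w$ in $\frm M$ and true at $w$
in $\frm M'$.
\end{definition}

Atomic formulas never flip. If $\theta_1\vee\theta_2$ or $\theta_1\wedge\theta_2$
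flips at $w$, then so does $\theta_1$ or $\theta_2$. If $\exists\theta$ or
$\forall\theta$ flips, then $\theta$ flips at some point. Every flip can therefore
be traced to a box or a diamond. The first lemma finds its level, and the second
describes the formula in its scope.

\begin{lemma}\label{lemLevel}
Let $R'$ arise from $R$ by deleting (respectively, adding) edges that all start
at $x$. If $\varphi\in\Lb$ flips at $r$, then there is $d$ such that $rR^dx$ and
$\varphi$ has a $\Box$ (respectively, a $\pd$) at level $d$.
\end{lemma}

\begin{proof}
We use induction on $\varphi$, for all $r$ at once. The atomic and Boolean cases
are covered by the remarks above. If $\varphi=\Box\theta$, choose $y$ with $rRy$
and $\theta$ false at $y$ in $\frm M$. If $\varphi=\pd\theta$, choose $y$ with
$rR'y$ and $\theta$ true at $y$ in $\frm M'$. If $(r,y)$ lies in both $R$ and
$R'$, then $\theta$ flips at $y$, and we add $1$ to the number given by the
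induction hypothesis. Otherwise $(r,y)$ was deleted in the case of $\Box$, and
added in the case of $\pd$. Then $r=x$, and we take $d=0$.
\end{proof}

\begin{lemma}\label{lemEdge}
Let $R'$ arise from $R$ by deleting or adding a single edge $(x,y)$, and let
$\varphi\in\Lu$ flip at some point.
\begin{enumerate}
\item If the edge is deleted, $\varphi$ has a subformula $\Box\theta$ such that,
in $\frm M$, $\theta$ is false at $y$ and true at all other $R$-successors of $x$.
\item If the edge is added, $\varphi$ has a subformula $\pd\theta$ such that,
in $\frm M$, $\theta$ is true at $y$ and false at all $R$-successors of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a shortest subformula of $\varphi$ that flips at some point, say $z$. It has
the form $\Box\theta$ or $\pd\theta$. As $\theta$ flips nowhere, it is true in
$\frm M$ wherever it is true in $\frm M'$. So, in $\frm M$, either $\theta$ holds
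at all $R'$-successors of $z$ but fails at an $R$-successor (the case of $\Box$),
or it holds at an $R'$-successor of $z$ but at no $R$-successor (the case of
$\pd$). In the first case the edge was deleted and in the second it was added. In
both, $z=x$ and the exceptional successor is $y$.
\end{proof}

In every application, $\varphi$ defines a class $\cls F$, it is false at $r$ in
$\frm M$, and the frame of $\frm M'$ belongs to $\cls F$. Hence $\varphi$ flips at
$r$. Here is a first example. Let $\frm C_m$ be the chain
$a_0\to a_1\to\dots\to a_m$, with no other edges.

\begin{lemma}\label{lemChain}
Let $m\geq1$, and let $\cls F$ contain every frame with no path of length $m$,
but not $\frm C_m$. Then any $\varphi\in\Lb$ defining $\cls F$ has a $\Box$ at
each of the levels $0,\dots,m-1$.
\end{lemma}

\begin{proof}
The chain violates $\cls F$ only at $a_0$, so some valuation falsifies $\varphi$
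there. For $i<m$, deleting $(a_i,a_{i+1})$ gives a frame in $\cls F$. The only
path from $a_0$ to $a_i$ has length $i$, so Lemma~\ref{lemLevel} gives a $\Box$ at
level $i$.
\end{proof}

For three of the four axioms, one observation accounts for both the variable and
the disjunction.

\begin{lemma}\label{lemLoop}
Let $\cls F$ contain the reflexive one-point frame, but not the infinite chain
$0\to1\to2\to\cdots$. Then any $\varphi\in\Lb$ defining $\cls F$ contains a
variable and a $\vee$.
\end{lemma}

\begin{proof}
Without valuations, all points of these two frames are bisimilar, so $\varphi$
must contain a literal. On the one-point frame the modalities can be erased. If
$\varphi$ had no $\vee$, it would be equivalent there to the conjunction of its
atomic subformulas, and falsifying that literal would falsify $\varphi$.
\end{proof}

\section{The non-colourability property}\label{secCol}

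A frame is \emph{$n$-colourable} if its points can be given $n$ colours so that
the two ends of every edge get different colours. Thus, as in~\cite{BFHI}, a
frame with a loop is never $n$-colourable. The next proof uses only symmetric
frames, so it applies to directed and undirected graphs alike.

\begin{theorem}\label{thmCol}
Let $n\geq2$, and let $\varphi\in\Lu$ define non-$n$-colourability. Then $\varphi$
has at least $n$ distinct subformulas of the form $\pd\theta$, and hence length at
least $n$. It also has at least $\lceil\log_2n\rceil$ variables and an occurrence
of $\exists$.
\end{theorem}

\begin{proof}
The loopless complete graph on $n$ vertices is $n$-colourable, so $\varphi$ is
false at some point of a model $\frm M$ based on it. Adding a loop at any vertex
$w$ makes $\varphi$ valid. By Lemma~\ref{lemEdge}(2), $\varphi$ has a subformula
$\pd\theta_w$ such that $\theta_w$ is true in $\frm M$ at $w$ and nowhere else.
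These $n$ subformulas are distinct.

If two vertices $v\neq w$ agreed on the variables of $\varphi$, exchanging them
would preserve the edges and those variables, and $\theta_w$ would be true at $v$.
So if $\varphi$ has $k$ variables, then $2^k\geq n$.

Finally, extend $\frm M$ by an isolated reflexive point. By induction on formulas,
an $\exists$-free formula that is false at a point of $\frm M$ stays false there,
since old points keep their successors and a counterexample to $\forall\theta$
remains one. But $\varphi$ is valid on the extended frame, so it contains
$\exists$.
\end{proof}

In~\cite{BFHI} these bounds are complemented by a definition of length
$O(n\log n)$ with $\lceil\log_2n\rceil$ variables, and the sharpness of the
length bound is left open. The axioms of Hughes~\cite{Hug}, with $\exists$ in
place of their outer diamond, recover that upper bound. They also show that
linear length is the right order and that $n$ diamonds suffice. For other uses of
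Hughes's idea, see~\cite{Sha}.

\begin{proposition}
For $n\geq2$, the formula $\exists\bigwedge_{i=1}^n(\np_i\vee\pd p_i)$, of length
$5n$, defines non-$n$-colourability. So does a substitution instance of it with
$\lceil\log_2n\rceil$ variables and length $O(n\log n)$.
\end{proposition}

\begin{proof}
If the formula is false in a model, each point satisfies $p_i\wedge\Box\np_i$ for
some $i$, and choosing such an $i$ at each point gives an $n$-colouring.
Conversely, given an $n$-colouring, making each $p_i$ true exactly on colour $i$
falsifies the formula. Both directions still work when $p_1,\dots,p_n$ are
replaced by $n$ distinct complete conjunctions of literals in
$\lceil\log_2n\rceil$ variables.
\end{proof}

\section{The transfer axioms}\label{secTransfer}

The axiom $\Box^m\np\vee\pd^np$ defines the class $\cls F$ of frames with
$R^m\subseteq R^n$.

\begin{theorem}\label{thmTransfer}
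For all natural numbers $m\neq n$, the formula $\Box^m\np\vee\pd^np$ is absolutely
minimal.
\end{theorem}

\begin{proof}
Let $\varphi\in\Lb$ define $\cls F$. By Lemma~\ref{lemLoop} it contains a variable
and a $\vee$. By Lemma~\ref{lemChain} it has a $\Box$ at every level below $m$
(for $m=0$ there is nothing to prove). It remains to find a $\pd$ at every level
$i<n$, since the two claims together also give depth at least $\max(m,n)$.

Extend $\frm C_m$ by a reflexive point $b$ and an edge $a_0\to b$. The only path
from $a_0$ to $a_m$ has length $m\neq n$, so this frame is not in $\cls F$. No
path of length $m$ starts at any $a_j$ with $1\leq j\leq m$, and $b$ sees only
itself. So the frame violates $\cls F$ only at $a_0$, and some valuation falsifies
$\varphi$ there.

Fix $i<n$. Subdivide the edge $a_0\to b$ by $i$ new points, each with the
valuation of $b$:
\[
a_m\leftarrow\dots\leftarrow a_1\leftarrow a_0=b_0\to b_1\to\dots\to b_i\to
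b\,\circlearrowleft .
\]
The new points are bisimilar to $b$, so $\varphi$ is still false at $a_0$ in the
resulting model $\frm M$.

Now add edges from $b_i$ to every point, including $b_i$. From each $b_j$ with
$0\leq j\leq i$, every point can be reached in exactly $n$ steps: walk to $b_i$,
which takes at most $n-1$ steps, loop there until one step remains, and jump. The
remaining points generate the same subframes as before. The new frame is
therefore in $\cls F$. In $\frm M$ the only path from $a_0$ to $b_i$ has length
$i$, so Lemma~\ref{lemLevel} gives a $\pd$ at level $i$.
\end{proof}

\section{The $\mathsf{S4}$ axiom}\label{secS4}

The next two axioms contain a conjunction. To show that it is needed, we
distribute $\pd$ over $\vee$ outside the scope of all boxes. This shows that
\begin{equation}\tag{$*$}\label{eqNF}
\parbox{0.82\textwidth}{every $\wedge$-free $\psi\in\Lb$ is equivalent on all
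models to a finite disjunction of formulas $\pd^k\lambda$, where $k\geq0$ and
$\lambda$ is a subformula of $\psi$ that is atomic or of the form $\Box\theta$.}
\end{equation}

\begin{theorem}\label{thmS4}
The formula $(\np\wedge\Box\Box\np)\vee\pd p$, which defines the class of
preorders, is absolutely minimal.
\end{theorem}

\begin{proof}
Let $\varphi\in\Lb$ define the preorders. By Lemma~\ref{lemLoop} it contains a
variable and a $\vee$.

\smallskip\noindent\textsc{Modalities.}
The chain $0\to1\to2$ with a loop at each point violates the class only at $0$.
Let $\frm M$ be a model on it in which $\varphi$ is false at $0$. Each of three
changes produces a preorder. Adding $(0,2)$ gives a $\pd$, by
Lemma~\ref{lemLevel}. By Lemma~\ref{lemEdge}(1), deleting $(0,1)$ gives a
subformula $\Box\theta$ with $\theta$ false at $1$, and deleting $(1,2)$ gives a
subformula $\Box\theta'$ with $\theta'$ true at $1$. So there are two boxes.
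Lemma~\ref{lemLevel}, applied to the last deletion, gives a box of positive level,
so the depth is at least $2$.

\smallskip\noindent\textsc{Conjunction.}
The frame $u\to t\,\circlearrowleft$ violates the class only at $u$. Let $\frm N$
be a model on it in which $\varphi$ is false at $u$. Obtain $\frm P$ from $\frm N$
by adding a loop at $u$ and giving $u$ the valuation that $0$ has in $\frm M$.
Then $\frm P$ is based on a preorder, and $t$ satisfies the same formulas in
$\frm P$ as in $\frm N$.

Suppose that $\varphi$ is $\wedge$-free. Each disjunct $\pd^k\lambda$ given
by~\eqref{eqNF} is false at $0$ in $\frm M$ and at $u$ in $\frm N$. We check that
it is false at $u$ in $\frm P$, which contradicts the validity of $\varphi$ on
preorders.

If $\lambda=\Box\theta$, then in $\frm N$ it is false at $u$ or at $t$, and either
way $\theta$ is false at $t$. Both points of $\frm P$ see $t$, so $\lambda$ is
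false throughout $\frm P$. If $\lambda$ is atomic, then it is false at $0$ in
$\frm M$, because $0$ is reflexive, and hence at $u$ in $\frm P$. This settles
$k=0$. If $k\geq1$, then $\lambda$ is false at $t$ too, and so again throughout
$\frm P$.
\end{proof}

\section{The L\"ob axiom}\label{secLob}

Let $\cls{GL}$ be the class of transitive frames with no infinite path. It is
defined by the L\"ob axiom, which becomes $\Box\np\vee\pd(p\wedge\Box\np)$ when
$p$ and $\np$ are exchanged.

\begin{theorem}\label{thmLob}
The formula $\Box\np\vee\pd(p\wedge\Box\np)$ is absolutely minimal.
\end{theorem}

\begin{proof}
Let $\varphi\in\Lb$ define $\cls{GL}$. Lemma~\ref{lemChain} with $m=2$ gives two
boxes and depth at least $2$.

\smallskip\noindent\textsc{Diamond, variable and disjunction.}
The frame with edges $0\to1\to2$ and $0\to3$ violates $\cls{GL}$ only at $0$.
Falsify $\varphi$ at $0$, and add the edge $(0,2)$ to get a frame in $\cls{GL}$.
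By Lemma~\ref{lemEdge}(2), a subformula of $\varphi$ is true at $2$ and false at
$3$. Neither point has a successor, so this subformula contains a variable. By
Lemma~\ref{lemLevel}, $\varphi$ has a $\pd$ at level $0$. If $\varphi$ had no
$\vee$, it would thus have a conjunct $\pd\theta$, and would fail on the
irreflexive one-point frame, which is in $\cls{GL}$.

\smallskip\noindent\textsc{Conjunction.}
The frame with edges $r\to r$ and $r\to e$ violates $\cls{GL}$ only at $r$. Let
$\frm N$ be a model on it in which $\varphi$ is false at $r$. Let $\frm P$ be the
model on $(\mathbb N,>)\in\cls{GL}$ in which $0$ has the valuation of $e$ and all
other points have that of $r$. Since $\varphi$ is true throughout $\frm P$, it
suffices to prove the following claim: \emph{every $\wedge$-free $\psi\in\Lb$ that
is false at $r$ in $\frm N$ is false at all sufficiently large points of
$\frm P$.}

We use induction on $\psi$, and treat each of the finitely many disjuncts
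$\pd^k\lambda$ from~\eqref{eqNF} separately. If $k\geq1$, then $\lambda$ is false
at both $r$ and $e$. Every formula $\Box\theta$ is true at $e$, so $\lambda$ is
atomic, and hence false throughout $\frm P$. If $k=0$ and $\lambda$ is atomic, it
is false at every positive point. If $k=0$ and $\lambda=\Box\theta$, then $\theta$
is false at $e$ or at $r$. So $\theta$ is false at some point of $\frm P$: at $0$
in the first case, and by the induction hypothesis in the second. Then
$\Box\theta$ is false at all larger points.
\end{proof}

\section{The symmetry axiom}\label{secSym}

\begin{theorem}\label{thmSym}
The formula $\np\vee\Box\pd p$, which defines symmetry, is absolutely minimal.
\end{theorem}

\begin{proof}
Let $\varphi\in\Lb$ define symmetry. Lemma~\ref{lemLoop} gives a variable and a
$\vee$, and Lemma~\ref{lemChain} with $m=1$ gives a $\Box$. Falsify $\varphi$ at
$a_0$ on $\frm C_1$, which violates symmetry only at $a_0$. Adding $(a_1,a_0)$
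makes the frame symmetric, so Lemma~\ref{lemLevel} gives a $\pd$ at level $1$. In
particular, the depth is at least $2$.
\end{proof}

\section{Conclusion}\label{secConc}

Besides giving the bounds of~\cite{BFHI}, the proofs say where some of the symbols
must stand. For instance, every $\Lb$-definition of $R^m\subseteq R^n$ with
$m\neq n$ has a box at each level below $m$ and a diamond at each level below $n$.

The four minimality theorems concern $\Lb$, the language in which they are proved
in~\cite{BFHI}. Theorems~\ref{thmTransfer} and~\ref{thmLob} do not extend to
$\Lu$, where fresh variables $q$ and $s$ can stand for $\pd p$ and $\pd\pd p$.
Indeed, $\exists(q\wedge\Box\np)\vee\exists(s\wedge\Box\overline q)\vee
\Box\overline s\vee p$ defines $R^3\subseteq R^0$ with depth only $2$, and
$\exists(q\wedge\Box\np)\vee\overline q\vee\pd(p\wedge\overline q)$ defines
$\cls{GL}$ with only one box.

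For non-$n$-colourability, the least number of diamonds is exactly $n$ and the
least length lies between $n$ and $5n$. We have not determined the constant.

\begin{question}
Is the least length of an $\Lu$-formula defining non-$n$-colourability equal to
$5n-O(1)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AI} M.~Adler and N.~Immerman. An $n!$ lower bound on formula size.
\emph{ACM Transactions on Computational Logic} 4 (2003), 296--314.

\bibitem{AiML} P.~Balbiani, D.~Fern\'andez-Duque, A.~Herzig and P.~Iliev.
Frame-validity games and absolute minimality of modal axioms. In \emph{Advances in
Modal Logic} 12, College Publications, 2018.

\bibitem{BFHI} P.~Balbiani, D.~Fern\'andez-Duque, A.~Herzig and P.~Iliev.
Frame-validity games and lower bounds on the complexity of modal axioms.
arXiv:1808.05051, 2018.

\bibitem{BRV} P.~Blackburn, M.~de Rijke and Y.~Venema. \emph{Modal Logic}.
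Cambridge University Press, 2001.

\bibitem{FHIK} T.~French, W.~van der Hoek, P.~Iliev and B.~Kooi. On the
succinctness of some modal logics. \emph{Artificial Intelligence} 197 (2013),
56--85.

\bibitem{HV} L.~Hella and M.~Vilander. The succinctness of first-order logic over
modal logic via a formula size game. In \emph{Advances in Modal Logic} 11, 2016.
arXiv:1604.07225.

\bibitem{Hug} G.~E.~Hughes. Every world can see a reflexive world. \emph{Studia
Logica} 49 (1990), 175--181.

\bibitem{Ili} P.~Iliev. On semantically labelled syntax trees and the
non-existence of certain Sahlqvist formulae. \emph{Logic Journal of the IGPL}.

\bibitem{KW} M.~Karchmer and A.~Wigderson. Monotone circuits for connectivity
require super-logarithmic depth. \emph{SIAM Journal on Discrete Mathematics} 3
(1990), 255--265.

\bibitem{Sha} I.~Shapirovsky. Decidability of modal logics of non-$k$-colorable
graphs. arXiv:2303.09934, 2023.

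\bibitem{Vak} D.~Vakarelov. Modal definability in languages with a finite number
of propositional variables and a new extension of the Sahlqvist's class. In
\emph{Advances in Modal Logic} 4, 2003.

\end{thebibliography}

\end{document}
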